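\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Rc}{\mathrel{\mathcal{R}}}
\newcommand{\Lc}{\mathrel{\mathcal{L}}}
\newcommand{\ler}{\le_{\mathcal{R}}}
\newcommand{\lel}{\le_{\mathcal{L}}}
\newcommand{\SPS}{\mathbf{SPS}}
\newcommand{\PS}{\mathbf{PS}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for the variety of strict pseudosemilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
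Short proofs are given for the theorems of Auinger and Oliveira on the variety $\SPS$ of strict pseudosemilattices: (i) it is defined by an explicit sequence of identities, (ii) it is inherently non-finitely based, (iii) none of its identity bases is irredundant, and (iv) it is $\cap$-prime and without covers among varieties of pseudosemilattices. No description of free objects is needed. The proof of (ii) is independent of the others and rests on one explicit operation on the edges of an infinite path.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regular semigroup and $E(S)$ its set of idempotents. For $e,f\in E(S)$ write $e\ler f$ if $fe=e$, write $e\lel f$ if $ef=e$, and write $e\le f$ if both hold. The first two relations are quasi-orders, with associated equivalences $\mathcal R$ and $\mathcal L$, and the third is a partial order. The semigroup $S$ is \emph{locally inverse} if $E(S)$ carries a binary operation $\wedge$ such that
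\begin{equation}\label{meet}
g\le e\wedge f\quad\Longleftrightarrow\quad g\ler e\ \text{ and }\ g\lel f.
\end{equation}
The binary algebras $(E(S),\wedge)$ arising in this way are the \emph{pseudosemilattices}. By Nambooripad \cite{Na} they form a variety $\PS$, defined by the following identities and their left-right duals:
\begin{itemize}
\item[(PS1)] $x\wedge x\approx x$;
\item[(PS2)] $(x\wedge y)\wedge(x\wedge z)\approx(x\wedge y)\wedge z$;
\item[(PS3)] $((x\wedge y)\wedge(x\wedge z))\wedge(x\wedge w)\approx(x\wedge y)\wedge((x\wedge z)\wedge(x\wedge w))$.
\end{itemize}
The element $e\wedge f$ depends only on the $\mathcal R$-class of $e$ and the $\mathcal L$-class of $f$. Moreover, $g\ler e$ is equivalent to $e\wedge g=g$, and $g\lel e$ to $g\wedge e=g$. Hence all the above relations are preserved by homomorphisms, restrict to subalgebras, and are computed coordinatewise in direct products.

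A pseudosemilattice is \emph{strict} if it comes from a combinatorial strict regular semigroup, that is, from a regular subdirect product of completely simple or completely $0$-simple semigroups with trivial subgroups. We take as known the following consequences of the work of Hall \cite[Theorem 3.5]{Ha} and Auinger \cite{Au}, which are also the starting point of \cite{AO}. The strict pseudosemilattices form a variety $\SPS$. It is generated by the pseudosemilattice $E_2$ of the five-element non-orthodox completely $0$-simple semigroup $A_2$, and so is locally finite. The associative pseudosemilattices are the normal bands, and they all belong to $\SPS$. Every variety of pseudosemilattices with a non-associative member contains $\SPS$. (This last fact will be needed only for Corollary \ref{finite} and for $\cap$-primeness.)

Auinger and Oliveira \cite{AO} established the statements (i)--(iv) of the abstract, strengthening the result of Oliveira \cite{Ol1} that no finite non-associative pseudosemilattice is finitely based. They first construct the free pseudosemilattice from labelled bipartite trees and determine its order. They then reach the basis by successive reductions of covering pairs of trees, and deduce (ii) from the basis by an isoterm argument. The sequel \cite{Ol2} builds on the same apparatus, and we know of no other proof.

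The objective of this paper is to prove (i)--(iv) without that apparatus. After two lemmas in section \ref{algebras}, statement (i) is obtained in section \ref{basis} from a single substitution. Statement (ii) is proved in section \ref{infb}, which uses only the definition of the algebras $\fE(G)$ from the preceding sections. Statements (iii) and (iv) follow in section \ref{supp} from the fact that every larger variety contains almost all members of one fixed sequence of non-strict algebras. At the end of that section we show that the same two lemmas also yield the tree model of \cite{AO}.

Several ideas are borrowed. Viewing idempotents as the edges of a bipartite graph goes back to Graham \cite{Gr} and Houghton \cite{Ho}. The implication (3)$\Rightarrow$(1) of Theorem \ref{basisthm} adapts Lallement's characterization of strict regular semigroups by $\mathcal D$-majorization \cite{La} (see also \cite{Pe}). The plan of section \ref{infb}, in which a translation-invariant structure is wound around a long cycle that few elements cannot fill, is that of the shift-automorphism method of Baker, McNulty and Werner \cite{BMW}. The algebras used there are modelled on the idempotents of the four-spiral semigroup of Byleen, Meakin and Pastijn \cite{BMP}.

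\section{The binary algebras $\fP(G)$ and $\fE(G)$}\label{algebras}

A bipartite graph $G$ is identified with its set of edges, and an edge with the pair formed by its left end and its right end. Let $\fP(G)$ be the set of all subsets of $G$, with the operation
\[
U\wedge V=\{(a,d)\in G\mid (a,b)\in U\text{ and }(c,d)\in V\text{ for some }b,c\}.
\]
The subsets with at most one element form a subalgebra $\fE(G)$, which we write as $G\cup\{0\}$. Here $0$ is a zero element, and
\[
(a,b)\wedge(c,d)=\begin{cases}(a,d)&\text{if }(a,d)\in G,\\ 0&\text{otherwise.}\end{cases}
\]
This is the pseudosemilattice of the Rees matrix semigroup over the trivial group with zero whose sandwich matrix records adjacency in $G$. So \emph{$\fE(G)$ is strict for every $G$}. The path with three edges gives $E_2$. For edges $g,h$, the relation $g\ler h$ holds in $\fE(G)$ exactly when they share their left end, and dually. In particular, distinct edges are incomparable under $\le$.

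Conversely, a pseudosemilattice $E$ is itself a bipartite graph: the left vertices are the $\mathcal R$-classes, the right vertices are the $\mathcal L$-classes, and each element is an edge joining its two classes. The words \emph{connected} and \emph{component} refer to this graph. A \emph{chain of length $n$} is a sequence
\begin{equation}\label{chain}
g_0\Lc h_1\Rc g_1\Lc h_2\Rc\cdots\Lc h_n\Rc g_n.
\end{equation}
Repetitions are allowed, so two connected elements are joined by a chain of length $n$ for all sufficiently large $n$.

\begin{Lemma}\label{order}
The following statements and their duals hold in every pseudosemilattice.
\begin{enumerate}
\item If $g\ler e$ then the $\mathcal R$-class of $g$ contains an element $g'\le e$.
\item If $g\ler h$ and $g,h\lel f$ then $g\le h$. In particular, an $\mathcal R$-class contains at most one element $g$ with $g\lel f$.
\end{enumerate}
\end{Lemma}
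\begin{proof}
For (1), take the product $g'=ge$ in an underlying semigroup. For (2), note that $g\le h\wedge f=h$ by \eqref{meet}.
\end{proof}

\begin{Lemma}\label{hom}
Let $D$ be a union of components of a pseudosemilattice $E$. Then
\[
\varphi_D\colon E\to\fP(D),\qquad e\mapsto\{d\in D\mid d\le e\}
\]
is a homomorphism.
\end{Lemma}
\begin{proof}
Let $d\in D$. By \eqref{meet} and Lemma \ref{order}(1) with its dual, $d\le e\wedge f$ if and only if $g\Rc d\Lc h$ for some $g\le e$ and $h\le f$. Any such $g$ and $h$ lie in $D$, so this says that $d\in\varphi_D(e)\wedge\varphi_D(f)$.
\end{proof}

\section{Defining identities for the variety $\SPS$}\label{basis}

Fix $n\ge2$. Put $t_{2n+1}=x_1$ and, for $i=2n,\dots,1$,
\[
t_i=\begin{cases}x_i\wedge t_{i+1}&\text{if $i$ is odd,}\\ t_{i+1}\wedge x_i&\text{if $i$ is even.}\end{cases}
\]
The words $u_n$ and $v_n$ of \cite{AO}, defined there through their trees, are
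\[
u_n=t_1=x_1\wedge t_2\qquad\text{and}\qquad v_n=(x_1\wedge x_{2n})\wedge t_2.
\]

\begin{Lemma}\label{subst}
Let $E$ be a pseudosemilattice satisfying $u_n\approx v_n$. If the ends $g_0,g_n$ of a chain \eqref{chain} in $E$ have a common upper bound $e$, then $g_0\le g_n$.
\end{Lemma}
\begin{proof}
Substitute $e$ for $x_1$, $h_i$ for $x_{2i}$ ($1\le i\le n$), and $g_i$ for $x_{2i+1}$ ($1\le i<n$). Then $t_{2n}$ takes the value $e\wedge h_n=h_n$. Since $g_i\wedge h_{i+1}=g_i$ and $g_i\wedge h_i=h_i$, downward induction shows that $t_{2i+1}$ and $t_{2i}$ take the values $g_i$ and $h_i$ for $1\le i<n$. So $u_n$ takes the value $e\wedge h_1=e\wedge g_0=g_0$, while $v_n$ takes the value $h_n\wedge h_1=g_n\wedge g_0$. Hence $g_0\ler g_n$, and Lemma \ref{order}(2) gives $g_0\le g_n$.
\end{proof}

\begin{Thm}\label{basisthm}
For a pseudosemilattice $E$ the following are equivalent:
\begin{enumerate}
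\item $E$ is strict;
\item $E$ satisfies $u_n\approx v_n$ for all $n\ge2$;
\item any two connected elements of $E$ with a common upper bound are equal.
\end{enumerate}
In particular, $\{u_n\approx v_n\mid n\ge2\}$ is a basis of $\SPS$ within $\PS$.
\end{Thm}
\begin{proof}
(1)$\Rightarrow$(2). It suffices to check the identities in $E_2$, which has the form $\fE(G)$. If the subword $x_1\wedge x_{2n}$ of $t_2$ takes the value $0$, then so do both sides. Otherwise $x_1\wedge x_{2n}$ and $x_1$ become edges with the same left end, and again the two sides agree.

(2)$\Rightarrow$(3). Apply Lemma \ref{subst} to a chain in each direction.

(3)$\Rightarrow$(1). For each component $D$, condition (3) says that $\varphi_D$ maps $E$ into $\fE(D)$. If $\varphi_D(e)=\varphi_D(f)$ for all $D$, then the component of $e$ gives $e\le f$ and that of $f$ gives $f\le e$. By Lemma \ref{hom}, $E$ therefore embeds in the direct product of the strict algebras $\fE(D)$.
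\end{proof}

\section{No finitely based locally finite variety contains $\SPS$}\label{infb}

A locally finite variety is \emph{inherently non-finitely based} if it has the property in the title of this section. Consider the two-way infinite path
\[
Z=\{(i,j)\in\ZZ\times\ZZ\mid i-j\in\{0,1\}\}.
\]
For $m\ge2$ let $\fS_m$ be the binary algebra on $Z\cup\{0\}$ in which $0$ is a zero element and
\[
(i,j)\wedge(k,l)=(q+\eps,q),\qquad q=\min(i-\eps,l),
\]
whenever $i-l\equiv\eps\pmod m$ with $\eps\in\{0,1\}$. All other products are $0$. The translations $(i,j)\mapsto(i+r,j+r)$, extended by $0\mapsto0$, are automorphisms of $\fS_m$.

\begin{Lemma}\label{infinite}
The $m$ elements $(1,1),\dots,(m,m)$ generate an infinite subalgebra of $\fS_m$.
\end{Lemma}
\begin{proof}
Given an integer $i\le m$, choose $k\in\{1,\dots,m\}$ with $k\equiv i-1\pmod m$. Then $k\ge i-1$, so
\[
(k,k)\wedge\bigl((i,i)\wedge(k,k)\bigr)=(k,k)\wedge(i,i-1)=(i-1,i-1).
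\]
Thus the subalgebra contains $(i,i)$ for every $i\le m$.
\end{proof}

\begin{Lemma}\label{local}
Any set of fewer than $m$ elements of $\fS_m$ lies in a subalgebra that belongs to $\SPS$.
\end{Lemma}
\begin{proof}
The second coordinates of the given non-zero elements miss some residue class modulo $m$. After a translation we may assume that none of them is divisible by $m$. Let $G=\{(i,j)\in Z\mid 0<j<m\}$. The given elements then lie in the image of the map $\fE(G)\times(\ZZ,\min)\to\fS_m$ defined by
\[
((i,j),s)\mapsto(i+sm,j+sm),\qquad(0,s)\mapsto0.
\]
The domain belongs to $\SPS$, as $(\ZZ,\min)$ is a semilattice. It remains to see that the map is a homomorphism.

Let $(i,j),(k,l)\in G$. Then $2-m\le i-l\le m-1$, so $i-l$ is congruent to $\eps\in\{0,1\}$ modulo $m$ only if it equals $\eps$. Hence the product
\[
(i+sm,j+sm)\wedge(k+tm,l+tm)
\]
is $0$ when $(i,l)\notin G$, and is $(i+rm,l+rm)$ with $r=\min(s,t)$ when $(i,l)\in G$. This is what was required.
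\end{proof}

\begin{Thm}\label{infbthm}
The variety $\SPS$ is inherently non-finitely based, even among all varieties of binary algebras.
\end{Thm}
\begin{proof}
Let $\mathbf V\supseteq\SPS$ be defined by finitely many identities, and let $m\ge2$ exceed the number of variables in each of them. By Lemma \ref{local} these identities hold in $\fS_m$. So $\fS_m\in\mathbf V$, and by Lemma \ref{infinite} the variety $\mathbf V$ is not locally finite.
\end{proof}

A non-associative pseudosemilattice generates a variety containing $\SPS$, while every variety of normal bands is finitely based. This gives the following result of \cite{AO}.

\begin{Cor}\label{finite}
A finite pseudosemilattice is finitely based if it is associative, and inherently non-finitely based otherwise.
\end{Cor}

\section{Further properties and an application}\label{supp}

\subsection{Covers and irredundant bases}
For $n\ge2$ consider the path and the cycle
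\begin{align*}
P_n&=\{(i,j)\mid 0\le i,j\le n,\ i-j\in\{0,1\}\},\\
C_n&=\{(i,j)\in\ZZ_n\times\ZZ_n\mid i-j\in\{0,1\}\}.
\end{align*}
Let $\fQ_n$ be the subalgebra of $\fP(P_n)$ generated by the singletons and the set $\{(0,0),(n,n)\}$. It is $\fE(P_n)$ with one new element placed above the two end edges.

\begin{Prop}\label{obstruction}
Let $\mathbf V$ be a variety with $\SPS\subsetneq\mathbf V\subseteq\PS$. Then $\fQ_n\in\mathbf V\setminus\SPS$ for all sufficiently large $n$.
\end{Prop}
\begin{proof}
By Theorem \ref{basisthm}, some $E\in\mathbf V$ has distinct connected elements $a,b$ with a common upper bound $c$. In $E\times E$ the elements $(a,b)$ and $(b,a)$ are connected and incomparable, and they lie below $(c,c)$. For any sufficiently large $n\ge2$, join them by a chain \eqref{chain}. Now append a third coordinate from $\fE(C_n)$, namely $(i,i)$ to $g_i$, $(i,i-1)$ to $h_i$, and $(0,0)$ to the upper bound. In
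\[
F=E\times E\times\fE(C_n)\in\mathbf V
\]
we obtain a chain, again written as \eqref{chain}, whose ends are incomparable and have a common upper bound $e$. By Lemma \ref{order}(2) and its dual,
\begin{equation}\label{incomp}
g_0\text{ and }g_n\text{ are incomparable under both $\ler$ and $\lel$.}
\end{equation}
Put $e_0=e_n=e$ and $e_i=g_i$ for $0<i<n$. Let $A$ consist of all $f\in F$ such that $f\ler e_i$ and $f\lel e_j$ for some $i,j$. This is a subalgebra containing $e$ and the set $D=\{g_0,h_1,g_1,\dots,h_n,g_n\}$.

We claim that $D$ is a component of $A$. Each element of $D$ is $\mathcal R$-related to some $g_i$, so let $f\in A$ with $f\Rc g_i$, and choose $j$ with $f\lel e_j$. The third coordinate of $f$ is then the edge $(i,j)$ of $C_n$, so $j\equiv i$ or $j\equiv i-1\pmod n$. If $j\equiv i$, then $f=g_i$ by Lemma \ref{order}(2). If $j\equiv i-1$ and $i>0$, then $f=h_i$ for the same reason. In the remaining case $f\Rc g_0$ and $f\lel g_{n-1}$, whence
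\[
g_0\Rc f\le e\wedge g_{n-1}=h_n\Rc g_n,
\]
contrary to \eqref{incomp}. Dually, if $f\in A$ and $f\Lc g_j$, then $f=g_j$, or $f=h_{j+1}$, or else $j=n$ and $g_n\Lc f\le g_1\wedge e=h_1\Lc g_0$, which is again impossible. This proves the claim.

The third coordinates and \eqref{incomp} show that $g_0,\dots,g_n$ lie in distinct $\mathcal R$-classes and in distinct $\mathcal L$-classes, so the graph $D$ is $P_n$. They also show that $\varphi_D(d)=\{d\}$ for $d\in D$ and that $\varphi_D(e)=\{g_0,g_n\}$. By Lemma \ref{hom}, $\fQ_n$ is a subalgebra of a homomorphic image of $A$, and so belongs to $\mathbf V$. Finally, the distinct elements $\{g_0\}$ and $\{g_n\}$ of $\fQ_n$ are connected and lie below $\{g_0,g_n\}$, so $\fQ_n$ is not strict by Theorem \ref{basisthm}.
\end{proof}

\begin{Thm}\label{prime}
If $\mathbf U,\mathbf V$ are varieties of pseudosemilattices and $\mathbf U\cap\mathbf V\subseteq\SPS$, then $\mathbf U\subseteq\SPS$ or $\mathbf V\subseteq\SPS$. Thus $\SPS$ is $\cap$-prime, and hence $\cap$-irreducible, in the lattice of subvarieties of $\PS$. It has no cover in this lattice.
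\end{Thm}
\begin{proof}
If neither $\mathbf U$ nor $\mathbf V$ is contained in $\SPS$, then both properly contain it. By Proposition \ref{obstruction} they share a non-strict member $\fQ_n$. This proves the first assertion.

For covers we argue as in \cite{AO}. Let $\SPS\subsetneq\mathbf U\subseteq\PS$. Choose an identity of $\SPS$ that fails in $\mathbf U$, and let $\mathbf V$ be the subvariety of $\PS$ that it defines. Then $\mathbf V$ is finitely based, so $\mathbf V\ne\SPS$ by Theorem \ref{infbthm}. The first assertion now gives $\SPS\subsetneq\mathbf U\cap\mathbf V\subsetneq\mathbf U$.
\end{proof}

\begin{Thm}\label{irred}
Let $\Sigma$ be a basis of $\SPS$ within $\PS$.
\begin{enumerate}
\item If $\Sigma=I\cup J$ then one of $I$, $J$ is a basis.
\item Removing finitely many identities from $\Sigma$ leaves a basis.
\item $\Sigma$ is not irredundant.
\end{enumerate}
\end{Thm}
\begin{proof}
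For (1), apply Theorem \ref{prime} to the subvarieties of $\PS$ defined by $I$ and by $J$. No finite set is a basis, by Theorem \ref{infbthm}, so (2) and (3) follow.
\end{proof}

Statement (3) remains true for bases within the class of all binary algebras. Indeed, such a basis is infinite, finitely many of its members imply the axioms of $\PS$, and by (2) any other member can be dropped.

This completes the proof of (i)--(iv). The applications to locally inverse semigroups in \cite{AO} follow from these statements as they do there.

\subsection{The tree model of the free pseudosemilattice}
Nothing above depends on this subsection. Its method, reading a labelled tree inside a graph, is that of Munn \cite{Mu} and Stephen \cite{St} for inverse semigroups; see \cite{Ol3} for a version for locally inverse semigroups.

We recall the construction of \cite{AO}. By a \emph{tree} we mean a finite bipartite tree, up to isomorphism, with vertices labelled by a set $X$ and with one distinguished edge, the \emph{root}. A letter $x$ is identified with the one-edge tree having both ends labelled $x$. The tree $\al\sqcap\be$ is the disjoint union of $\al$ and $\be$ together with a new root, which joins the left end of the root of $\al$ to the right end of the root of $\be$. There are two reductions. A \emph{folding} identifies two equally labelled vertices with a common neighbour, along with their edges to that neighbour. A \emph{thorn deletion} removes a leaf that is not on the root and has the same label as its neighbour.

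Reductions decrease the number of vertices, and two reductions of the same tree either commute or have isomorphic results. Hence, by Newman's lemma \cite{Ne}, each tree $\ga$ has a unique reduced form $\overline\ga$. Let $\fA(X)$ be the set of reduced trees, with $\al\wedge\be=\overline{\al\sqcap\be}$. Reductions of $\al$ or $\be$ are also reductions of $\al\sqcap\be$, so $\ga\mapsto\overline\ga$ is a homomorphism.

\begin{Thm}
The algebra $\fA(X)$ is the free pseudosemilattice on $X$.
\end{Thm}
\begin{proof}
Once a folding has identified corresponding vertices in two copies of a tree, further foldings merge the copies entirely. Applying this to the left ends of the roots of the copies of $\al$, we see that $\al\sqcap\al$ folds to $\al$, and that $(\al\sqcap\be)\sqcap(\al\sqcap\ga)$ folds to $(\al\sqcap\be)\sqcap\ga$. Likewise both sides of (PS3), evaluated at $\al,\be,\ga,\delta$, fold to $((\al\sqcap\be)\sqcap\ga)\sqcap\delta$. The duals hold by symmetry, so $\fA(X)\in\PS$.

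Removing the root edge of a tree $\ga$ leaves a left piece and a right piece. If a piece is a single vertex, replace it by its letter; otherwise root it at an edge that met the old root. We obtain trees $\al,\be$, each a letter or smaller than $\ga$, with $\overline\ga=\overline\al\wedge\overline\be$. By induction, $X$ generates $\fA(X)$.

Now let $x\mapsto e_x$ be a map from $X$ to a pseudosemilattice $E$. Call a homomorphism of bipartite graphs $\ga\to E$ \emph{admissible} if it sends each left vertex labelled $x$ to the $\mathcal R$-class of some $g\ler e_x$, and dually for right vertices. Let $[\ga]\in\fP(E)$ be the set of images of the root under admissible maps. The definitions give
\[
[x]=\varphi_E(e_x)\qquad\text{and}\qquad[\al\sqcap\be]=[\al]\wedge[\be].
\]
An admissible map factors through every folding by Lemma \ref{order}(2), and it extends over a deleted thorn by Lemma \ref{order}(1). So $[\ga]=[\overline\ga]$, and $\ga\mapsto[\ga]$ is a homomorphism $\fA(X)\to\fP(E)$. It maps the generators, and hence all of $\fA(X)$, into the image of the embedding $\varphi_E$. Composing with $\varphi_E^{-1}$ gives the required extension of $x\mapsto e_x$.
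\end{proof}

\end{document}
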